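\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\gB{\mathfrak B}
\def\gC{\mathfrak C}
\def\br{{\mathbb R}}
\def\bc{{\mathbb C}}
\def\D{\Delta}
\def\L{\Lambda}
\def\O{\Omega}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\sp{\mathrm{sp}}
\def\dd{\mathrm{d}}
\def\Im{\mathop{\mathrm{Im}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{Energy Bounds and the Bisognano-Wichmann Property:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guido and Longo characterized the Bisognano-Wichmann property of a
Poincar\'e covariant net by the boundedness of the set
$e^{-\pi K}\gB_1\O$. Here $K$ generates the boosts of a wedge, $\O$ is
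the vacuum, and $\gB_1$ is the unit ball of a dense algebra of
observables localized in a spacelike cone inside the wedge. We give a
short, self-contained proof of their theorem. Positivity of the energy
is obtained by rescaling $K$ far from the edge of the wedge. The
modular group is identified with the boosts by observing that the
generator of their quotient has a spectrum which is a subgroup of
$\br$ and is bounded above. Neither the derivation theorem nor the
innerness of translations is needed. The proof also shows that the
bound implies the spectrum condition for every cone in the wedge,
whatever its position relative to the edge.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
The subject of this paper is the main theorem of Guido and Longo
\cite[Theorem 2.2]{GL}, according to which an energy bound for the
Lorentz boosts forces the vacuum to be a thermal equilibrium state at
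the Hawking-Unruh temperature. We prove it from Tomita's theorem, the
density theorems of von Neumann and Kaplansky, the spectral theorem
and Liouville's theorem.

{\it The boundedness property.}
Let $\cA$ be a Poincar\'e covariant net of von Neumann algebras with
vacuum vector $\O$. Given a wedge $W$, let $K$ be the generator of its
boosts and $\D$ the modular operator of $(\cA(W),\O)$. The
Bisognano-Wichmann property \cite{BiWi} is the relation
$\D=e^{-2\pi K}$. It implies at once that
\begin{equation}\label{intro}
\|e^{-\pi K}X\O\|\leq C\|X\|
\end{equation}
for $X\in\cA(W)$, with $C=1$. Guido and Longo proved the converse,
with an arbitrary constant $C$ and without locality. They also showed
that (\ref{intro}) need only be checked on a weakly dense
$^*$-subalgebra of $\cA(\cS)$, for one spacelike cone $\cS\subset W$,
provided that either the spectrum condition holds or the boundary of
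$\cS$ meets the edge of $W$ in a half-line.

{\it Earlier work.}
The proof in \cite{GL} has three parts. The spectrum condition is
deduced from the positivity criterion of \cite{BCL} and a result on
cores, with a further geometric argument for cones touching the edge.
Next, the operator $L=\log\D+2\pi K$ is shown to be bounded, by means
of two theorems of Borchers: the commutation relations between the
modular group and the translations \cite{Bo2}, and the innerness of
positive energy translations \cite{Bo1}. Finally, $L=0$ is derived
from the Kadison-Sakai derivation theorem, the canonical minimal
positive generator of a derivation, and the translation invariance of
the vectors fixed by the modular group.

We know of no other proof. Kuckert \cite{K2} shortened the proof of a
different result of \cite{GL}, the equivalence of complete
$\beta$-boundedness with the KMS condition. In \cite{K1} he derived
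the Unruh effect from passivity, locality and the spectrum condition,
using the Pusz-Woronowicz theorem \cite{PW}. For sufficient conditions
of other kinds see \cite{Mu,Mo,MNO}.

{\it The present proof.}
We keep from \cite{GL} the operator $L$ and the idea of carrying the
bound (\ref{intro}) over to $L$ and to an irreducible algebra. The two
facts required for this have short known proofs by Liouville's
theorem, which we include. The first and the last part of the original
argument are replaced by two elementary observations.

The first is that, far from the edge, a small boost is nearly a time
translation. Thus $K$, translated to distance $s$ and divided by $s$,
tends to an inertial Hamiltonian. Since the constant in (\ref{intro})
does not depend on $s$, no negative energy survives in the limit
(Proposition \ref{positive}). This treats the wedge and all the cones
at once, and removes the proviso on $\cS$.

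The second is that the spectrum of $L$ is an additive group
(Proposition \ref{group}), so $L$ vanishes as soon as it is bounded on
one side. Group properties of the spectrum of a symmetry are a
classical theme, see \cite{J,St}, and our proof is an elementary use
of the spectrum of an automorphism group in the sense of Arveson
\cite{A}. The device of playing a group structure against a one-sided
spectral bound occurs in \cite{PW,K2}, where the group is supplied by
tensor powers.

Section 1 contains these two observations, in Hilbert space terms, and
the two known facts. In Section 2 we apply them to nets and prove the
theorem.

\section{The boundedness property and the spectrum}
Scalar products are linear in the first variable, and unitary
representations are strongly continuous. For $g\in C_c^\infty(\br)$,
we let $\hat g$ be the Schwartz function such that
$g(\l)=\int\hat g(t)e^{it\l}\dd t$.

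\subsection{General facts}
Fix a unit vector $\O$ in a Hilbert space $\cH$. If $A$ is a
selfadjoint operator and $\gB\subset B(\cH)$ is a $^*$-algebra with
unit ball $\gB_1$, the notation $\|A\gB_1\O\|\leq C$ means that
$\gB\O\subset D(A)$ and $\|AX\O\|\leq C$ for all $X\in\gB_1$. We say
that $A\gB_1\O$ is \emph{bounded} if this holds for some $C$. The
following lemma is essentially \cite[Lemma 1.2]{GL}.

\begin{Lemma}\label{closure}
Let $\gB$ be a weakly dense $^*$-subalgebra of a von Neumann algebra
$\cN$. If $\|A\gB_1\O\|\leq C$, then $\|A\cN_1\O\|\leq C$.
\end{Lemma}
\begin{proof}
Since $A=A^*$, a vector $\xi$ satisfies $\xi\in D(A)$ and
$\|A\xi\|\leq C$ exactly when $|(\xi,A\eta)|\leq C\|\eta\|$ for all
$\eta\in D(A)$. Such vectors form a weakly closed set, and $\gB_1$ is
weakly dense in $\cN_1$ by Kaplansky's theorem.
\end{proof}

\begin{Prop}\label{group}
Let $Z(t)=e^{itL}$ be a one-parameter unitary group fixing $\O$, and
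$\gC$ a weakly dense $^*$-subalgebra of $B(\cH)$. Suppose that each
element of $\gC$ lies in some {\rm Ad}$Z$-invariant von Neumann
algebra for which $\O$ is separating. Then $\sp(L)$ is a subgroup of
$\br$. If in addition $e^{L/2}\gC_1\O$ is bounded, then $L=0$.
\end{Prop}
\begin{proof}
Let $g\in C_c^\infty(\br)$ be non-negative and vanish on $\sp(L)$, and
put
\[
X_g=\int\hat g(t)Z(t)XZ(-t)\,\dd t,\qquad X\in B(\cH).
\]
Then $X_g\O=g(L)X\O=0$. If $X\in\gC$, then $X_g$ belongs to an algebra
for which $\O$ is separating, so $X_g=0$. For $\xi,\eta\in\cH$ the
functional $X\mapsto(X_g\eta,\xi)$ is normal, being a norm convergent
integral of vector functionals. As it vanishes on $\gC$, it vanishes
on $B(\cH)$. Evaluating it on the rank one operator
$X=(\,\cdot\,,\eta)\xi$ we get
\[
0=\int\hat g(t)(Z(t)\xi,\xi)(Z(-t)\eta,\eta)\,\dd t
=\iint g(\l-\l')\,\dd\mu_\xi(\l)\,\dd\mu_\eta(\l'),
\]
where $\mu_\xi,\mu_\eta$ are the spectral measures of $L$ in the
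vectors $\xi,\eta$. These can be chosen to be probability measures
concentrated arbitrarily close to any two given points of $\sp(L)$.
Hence $g$ vanishes on $\sp(L)-\sp(L)$. Since $g$ can be taken positive
at any given point outside $\sp(L)$, we have
$\sp(L)-\sp(L)\subset\sp(L)$, that is, $\sp(L)$ is a group.

If $e^{L/2}\gC_1\O$ is bounded, so is $e^{L/2}B(\cH)_1\O$ by Lemma
\ref{closure}. But $B(\cH)_1\O$ is the unit ball of $\cH$. Thus the
group $\sp(L)$ is bounded above, and must be $\{0\}$.
\end{proof}

\subsection{Boosts and translations}
On the Minkowski spacetime $\br^{d+1}$, $d\geq1$, we write
$p\cdot x=p_0x_0-\sum_{j\geq1}p_jx_j$ and denote by $V_+$ the open
forward light cone. Let $W=\{x:x_1>|x_0|\}$ and
\[
\L(t)x=(x_0\cosh t+x_1\sinh t,\ x_0\sinh t+x_1\cosh t,\ x_2,\dots,x_d).
\]
The velocity of the boosts at a point $x\in W$ is
\[
\tilde x=\frac{\dd}{\dd t}\L(t)x\Big|_{t=0}=(x_1,x_0,0,\dots,0)\in V_+ .
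\]
Let $T(x)=e^{iP\cdot x}$ be a unitary representation of $\br^{d+1}$ on
$\cH$.

\begin{Prop}\label{positive}
Let $U(t)=e^{itK}$ be a one-parameter unitary group such that
$U(t)T(y)U(-t)=T(\L(t)y)$ for all $t$ and $y$. Let $x\in W$, and let
$E$ be the spectral projection of $H=P\cdot\tilde x$ for
$(-\infty,0)$. If $\xi\in\cH$ satisfies
\[
T(sx)\xi\in D(e^{-\pi K}),\quad\|e^{-\pi K}T(sx)\xi\|\leq C
\qquad\text{for all }s>0,
\]
then $E\xi=0$.
\end{Prop}
\begin{proof}
As $s\to+\infty$ we have, in the strong topology,
\[
T(-sx)U(t/s)T(sx)=T\big(s(\L(t/s)x-x)\big)U(t/s)\longrightarrow
T(t\tilde x)=e^{itH}.
\]
Integrating against $\hat g(t)$ gives $T(-sx)g(K/s)T(sx)\to g(H)$
strongly, for every $g\in C_c^\infty(\br)$. If $g$ is supported in
$(-\infty,-\eps]$, with $\eps>0$, then
$|g(\l/s)|\leq\|g\|_\infty e^{-\pi\eps s}e^{-\pi\l}$ for all
$\l\in\br$. Therefore
\[
\|g(H)\xi\|=\lim_{s\to+\infty}\|g(K/s)T(sx)\xi\|
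\leq\lim_{s\to+\infty}C\|g\|_\infty e^{-\pi\eps s}=0 .
\]
As $\eps$ and $g$ are arbitrary, $E\xi=0$.
\end{proof}

\subsubsection{Appendix. Two consequences of Liouville's theorem}
Here we assume that $T$ fixes $\O$ and that the spectrum of $P$ lies
in $\bar V_+$. Then $T(\zeta)=e^{iP\cdot\zeta}$ is a contraction for
every $\zeta\in\bc^{d+1}$ with $\Im\zeta\in\bar V_+$.

Both lemmas below rest on the same two remarks. First, $(X\O,Y\O)$ is
real when $X$ and $Y$ are commuting bounded selfadjoint operators.
Second, a bounded continuous function on a closed strip or half-plane,
holomorphic inside and real on the boundary, extends by Schwarz
reflection to a bounded entire function, and so is constant.

The first lemma is the classical irreducibility argument, cf.\
\cite[Chapter 4]{SW}. The second is Borchers' theorem \cite{Bo2}, with
the proof of Florig \cite{F}.

\begin{Lemma}\label{irreducible}
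Let $\gC$ be an {\rm Ad}$T$-invariant unital $^*$-algebra for which
$\O$ is cyclic. If the only $T$-invariant vectors are the multiples of
$\O$, then $\gC$ is weakly dense in $B(\cH)$.
\end{Lemma}
\begin{proof}
Let $X\in\gC$ and $Y\in\gC'$ be selfadjoint, and $v\in V_+$. The
function $z\mapsto(T(zv)X\O,Y\O)$ is bounded and continuous for
$\Im z\geq0$ and holomorphic for $\Im z>0$. It is real for real $z$,
since $T(zv)XT(-zv)$ then commutes with $Y$. So it is constant. The
vectors $X\O$ are total and $V_+$ spans $\br^{d+1}$, hence $Y\O$ is
$T$-invariant, and $Y\O=c\O$ for a scalar $c$. As $\O$ is separating
for $\gC'$, we get $Y=c$. Thus $\gC''=B(\cH)$.
\end{proof}

\begin{Lemma}\label{Borchers}
Let $\cM$ be a von Neumann algebra for which $\O$ is cyclic and
separating, with modular operator $\D$. If $T(x)\cM T(-x)\subset\cM$
for all $x\in W$, then
\[
\D^{it}T(\L(2\pi t)x)\D^{-it}=T(x),\qquad t\in\br,\ x\in\br^{d+1}.
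\]
\end{Lemma}
\begin{proof}
Since $W$ generates the group $\br^{d+1}$, we may take $x\in W$. Let
$X\in\cM$ and $Y\in\cM'$ be selfadjoint. With $J$ the modular
conjugation, $\D^{1/2}X\O=JXJ\O$ and $\D^{-1/2}Y\O=JYJ\O$. Moreover
$\Im\L(t+i\theta)x=\sin\theta\,\L(t)\tilde x\in\bar V_+$ for
$0\leq\theta\leq\pi$. By the spectral theorem the function
\[
F(z)=\big(T(\L(2\pi z)x)\D^{-iz}X\O,\ \D^{-i\bar z}Y\O\big)
\]
is therefore bounded and continuous on the strip $0\leq\Im z\leq1/2$,
and holomorphic inside. At a boundary point $y=\L(2\pi z)x$ is real,
and by Tomita's theorem $F(z)=(T(y)X_1T(-y)\O,Y_1\O)$ with selfadjoint
$X_1,Y_1$, where
\[
\begin{array}{llll}
y\in W, & X_1\in\cM, & Y_1\in\cM' &\quad\text{if }\Im z=0,\\[2pt]
y\in -W, & X_1\in\cM', & Y_1\in\cM &\quad\text{if }\Im z=1/2.
\end{array}
\]
Taking commutants in the hypothesis gives $T(y)\cM'T(-y)\subset\cM'$
for $y\in-W$. So in both cases $T(y)X_1T(-y)$ commutes with $Y_1$, and
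$F(z)$ is real. Hence $F$ is constant. The vectors $X\O$ and the
vectors $Y\O$ are total, so $F(t)=F(0)$ is the required identity.
\end{proof}

\section{The Bisognano-Wichmann property}
\subsection{Characterization by the boundedness property}
A spacelike cone is a set $\cS=a+\cS_0$, where
$\cS_0=\bigcup_{\l>0}\l\cO$ and $\cO$ is an open double cone with the
origin in the interior of its spacelike complement. We shall only use
that $\cS_0$ is a non-empty open convex cone.

Let $\cA$ be an inclusion preserving assignment of von Neumann
algebras on $\cH$ to the spacelike cones and the wedges of
$\br^{d+1}$, $d\geq1$. We assume:
\begin{itemize}
\item[$(a)$] $\cA$ is covariant under a unitary representation of the
proper orthochronous Poincar\'e group.
\item[$(b)$] This representation fixes a unit vector $\O$, which is
cyclic and separating for the wedge algebras and spans the translation
invariant vectors.
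\item[$(c)$] For the cone $\cS$ under consideration, $\O$ is cyclic
for $\gC=\bigcup_{y\in\br^{d+1}}\cA(\cS+y)$.
\end{itemize}
These are the assumptions used in the proof in \cite{GL}, see Remark
\ref{vacuum}. They include neither locality nor the spectrum
condition.

For a wedge $W$, let $\D_W$ be the modular operator of $(\cA(W),\O)$,
and $K_W$ the generator of the boosts of $W$, parametrized by rapidity
and future directed in $W$.

\begin{Thm}\label{main}
Consider a spacelike cone $\cS$ inside a wedge $W$, and a weakly dense
$^*$-subalgebra $\gB$ of $\cA(\cS)$. Then these conditions are
equivalent:
\begin{itemize}
\item[$(i)$] $\D_W=e^{-2\pi K_W}$.
\item[$(ii)$] $e^{-\pi K_W}\gB_1\O$ is bounded, and the spectrum of
the translations is contained in $\bar V_+$.
\item[$(iii)$] $e^{-\pi K_W}\cA(W)_1\O$ is bounded.
\item[$(iv)$] $\|e^{-\pi K_W}\cA(W)_1\O\|\leq1$.
\item[$(v)$] $e^{-\pi K_W}\gB_1\O$ is bounded.
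\end{itemize}
\end{Thm}
\noindent
Theorem 2.2 of \cite{GL} consists of the equivalence of $(i)$--$(iv)$,
and of $(v)\Rightarrow(ii)$ for cones whose boundary meets the edge of
$W$ in a half-line.

\begin{proof}
Choose time-oriented Lorentz coordinates in which $W$ is the wedge of
Section 1.2, and omit the subscript $W$. Let $T(y)=e^{iP\cdot y}$ be
the translations, $U(t)=e^{itK}$ the boosts, and $J$ the modular
conjugation of $(\cA(W),\O)$.

From $a+\cS_0\subset W$ we get $\cS_0\subset\overline W$ by scaling,
hence $\cS_0\subset W$ because $\cS_0$ is open. Fix $x\in\cS_0$. Then
$\cS+sx\subset\cS$ for $s>0$. For every $y$ we have $y+sx\in\cS_0$,
and so $\cS+y\subset\cS-sx$, when $s$ is large. Thus $\gC$ is the
increasing union of the algebras $\cA(\cS-sx)$, and is an
Ad$T$-invariant unital $^*$-algebra. By Lemma \ref{closure}, each of
$(ii)$ and $(v)$ provides a constant $C$ such that
\begin{equation}\label{cone}
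\|e^{-\pi K}\cA(\cS)_1\O\|\leq C .
\end{equation}

$(i)\Rightarrow(iv)$: For $X\in\cA(W)$ we have
$e^{-\pi K}X\O=\D^{1/2}X\O=JX^*\O$.

$(iv)\Rightarrow(iii)\Rightarrow(v)$: This is clear, as
$\gB\subset\cA(W)$.

$(v)\Rightarrow(ii)$: The set $\cA(\cS)_1\O$ is mapped into itself by
$T(sx)$, $s>0$. By (\ref{cone}) and Proposition \ref{positive}, it is
annihilated by the spectral projection $E$ of $P\cdot\tilde x$ for
$(-\infty,0)$. Since $E$ commutes with $T$, it annihilates $\gC\O$, so
$E=0$. Every $v\in V_+$ is a positive multiple of a Lorentz transform
of $\tilde x$. By covariance $P\cdot v\geq0$ for all $v\in V_+$, which
is the spectrum condition.

$(ii)\Rightarrow(i)$: The boosts fix $\O$ and normalize $\cA(W)$. So
they commute with the Tomita operator, hence with $\D$ and $J$; in
particular $JKJ=-K$. Put
\[
Z(t)=\D^{it}U(2\pi t)=e^{itL},
\]
where $L$ is the closure of $\log\D+2\pi K$. We check that Proposition
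\ref{group} applies to $Z$ and $\gC$.

By Lemma \ref{irreducible}, $\gC$ is weakly dense in $B(\cH)$. The
group $Z$ fixes $\O$, normalizes $\cA(W)$, and commutes with $T$ by
Lemma \ref{Borchers}. It therefore normalizes all the algebras
$\cA(W+y)$. These have $\O$ as a separating vector, and their union
contains $\gC$.

Finally, every vector of $\gC_1\O$ has the form $T(y)X\O$ with
$X\in\cA(\cS)_1$. By (\ref{cone}), $\D^{1/2}X\O=JX^*\O$ belongs to the
domain of $e^{\pi K}=Je^{-\pi K}J$. As $e^{L/2}$ extends
$e^{\pi K}\D^{1/2}$ and commutes with $T(y)$, we obtain
$T(y)X\O\in D(e^{L/2})$ and
\begin{equation}\label{transfer}
\|e^{L/2}T(y)X\O\|=\|e^{\pi K}JX^*\O\|=\|e^{-\pi K}X^*\O\|\leq C .
\end{equation}
Proposition \ref{group} now gives $L=0$, that is, $\D=e^{-2\pi K}$.
\end{proof}

\subsection{The assumptions on the vacuum}
\begin{rem}
The proof is also valid with $W$ itself in the role of $\cS$, and then
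$(c)$ follows from $(b)$. So $(c)$ is not needed to show that $(i)$,
$(iii)$ and $(iv)$ are equivalent and imply $(ii)$.
\end{rem}

\begin{rem}\label{vacuum}
The list of axioms in \cite[Section 2.1]{GL} states the uniqueness of
$\O$ with reference to the Poincar\'e group, and does not mention
$(c)$. However, the proof there applies \cite[Lemma 1.23]{GL} to
$\gC$, and that lemma requires precisely $(c)$ and uniqueness under
translations. We have only made these two conventions explicit.
Neither can simply be omitted.

Without $(c)$ one could have $\cA(\cS)=\bc$, and $(v)$ would be
vacuous. Condition $(c)$ is automatic if the net comes from double
cone algebras for whose union $\O$ is cyclic, because every double
cone lies in a translate of $\cS$.

As for uniqueness, let $d=1$. Take a von Neumann algebra $\cM$ with a
cyclic and separating vector $\O$ such that
$\ker(\D-1)=\bc\O\neq\cH$, for instance a wedge algebra of the free
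scalar field. Assign $\cM$ to every region, let the translations act
trivially, and let the boosts be generated by
$K=-\frac1{4\pi}\log\D$. Then $\O$ spans the Poincar\'e invariant
vectors, and $\|e^{-\pi K}X\O\|^2=(\D^{1/2}X\O,X\O)\leq\|X\|^2$ for
$X\in\cM$. So $(iv)$ holds, but $e^{-2\pi K}=\D^{1/2}\neq\D$.
\end{rem}

\section{Conclusion}
The boundedness property enters the proof twice, each time to exclude
one half of a spectrum. For the energy, it excludes the negative
half-line after rescaling, and any positive exponent would do in place
of $\pi$. For the operator $L$, it gives an upper bound through
(\ref{transfer}), and here the value $\pi$ matters. In every net
satisfying $(a)$, $(b)$ and the spectrum condition, $\sp(L)$ is
$\{0\}$, an infinite cyclic group, or $\br$. The upper bound leaves
only the first possibility, which is the Bisognano-Wichmann property.

\end{document}
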